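# Color-mediated Dirac neutrino masses with a single vector-like quark

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing KSVZ axion models with color-mediated Dirac neutrino masses use two vector-like quarks (VLQs). We point out that their domain wall number is therefore at least two, and we construct models in which it equals one. A single VLQ and two scalar leptoquarks generate an arbitrary rank-two neutrino mass matrix through a finite loop controlled by heavy-light quark mixing. Within a broad class of renormalizable models, we prove that three colored multiplets are the minimum at one loop and classify the minimal one-VLQ solutions. There are exactly three, all with $E/N=2/3$. Neutrino masses scale as $m_bf_a^2/(16\pi^2m_{\rm LQ}^2)$, require no small dimensionful coupling, and imply tree-level axion couplings to down-type quarks. The smallest model also yields the baryon asymmetry with no additional field.

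## I. Introduction

Neutrino oscillations [1], dark matter (DM) and the baryon asymmetry all require physics beyond the Standard Model (SM). The SM also leaves unexplained why strong interactions conserve CP. The Peccei-Quinn (PQ) mechanism answers this last question and predicts the axion [2], which can itself be the DM [3]. In the KSVZ realization [4], the PQ anomaly is carried by heavy VLQs.

Axion cosmology is most predictive when the PQ symmetry breaks after inflation. The heavy quarks must then decay. In addition, the network of strings and domain walls (DWs) collapses on its own only if each string bounds a single wall, $N_{\rm DW}=1$ [5].

It is economical to let the KSVZ fermions also generate neutrino masses. This has been done for Majorana neutrinos [6,7], and for Dirac neutrinos by Batra, Câmara, Joaquim, Nath, Srivastava and Valle [8]. A version of the latter with modular flavor symmetry appears in Ref. [9]. These Dirac models contain four colored multiplets, namely two scalars and one VLQ for each massive neutrino. As shown below, the two VLQs give $N_{\rm DW}=2,4,6$, rather than the values $1,2,3$ quoted in Ref. [8]. All of these models therefore have stable walls in the post-inflationary scenario, unless the PQ symmetry is explicitly broken.

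Other links between axions and Dirac neutrinos rely on additional uncolored mediators [10,11], with Ref. [11] also achieving $N_{\rm DW}=1$ and leptogenesis. Outside the axion context, Dirac masses have been obtained from the mixing of two leptoquarks [12], and Majorana masses from leptoquarks combined with VLQ mixing [13].

Here we show that one VLQ suffices for color-mediated Dirac masses, with no increase in the number of scalars. The key is to attach the Higgs field to the quark line of the loop and let PQ breaking enter through heavy-light mixing. Each leptoquark then supplies one neutrino mass, so the number of massive neutrinos is independent of $N_{\rm DW}$.

Section II presents the models, their neutrino masses, the minimality theorem and the cosmology. Section III gives the axion couplings, and Sec. IV concludes. Proofs and calculations are collected in the appendices.

## II. Framework

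We extend the SM by three right-handed neutrinos, a PQ singlet $\sigma$, one VLQ $\Psi$ and two scalar leptoquarks. Table I lists the charges. The Higgs doublet $\Phi$ and the SM quarks are PQ-neutral.

| Field | $\mathrm{SU}(3)_c\otimes \mathrm{SU}(2)_L\otimes \mathrm{U}(1)_Y$ | PQ charge $\mathcal Q$ | Lepton number $L$ |
|---|---|---|---|
| $\ell_L$ | $(\mathbf 1,\mathbf 2,-1/2)$ | $1/4$ | $1$ |
| $e_R$ | $(\mathbf 1,\mathbf 1,-1)$ | $1/4$ | $1$ |
| $\nu_R$ | $(\mathbf 1,\mathbf 1,0)$ | $9/4$ | $1$ |
| $\Psi_L;\ \Psi_R$ | $(\mathbf 3,\mathbf 1,-1/3)$ | $-1;\ -2$ | $0$ |
| $\sigma$ | $(\mathbf 1,\mathbf 1,0)$ | $1$ | $0$ |
| $\chi$ | $(\mathbf 3,\mathbf 1,-1/3)$ | $1/4$ | $1$ |
| $\eta$ | $(\mathbf 3,\mathbf 2,1/6)$ | $-9/4$ | $-1$ |

*Table I. Fields and charges. The two leptoquarks are $(\chi,\chi)$ in Model I, $(\eta,\eta)$ in Model II and $(\chi,\eta)$ in Model III.*

Besides the SM terms, which include $\overline{q_L}\Phi\mathbf Y_dd_R$, the most general Yukawa Lagrangian is

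$$
\begin{aligned}
-\mathcal L={}&\overline{\Psi_L}\left(Y_\Psi\,\sigma\,\Psi_R+\sigma^*\,\mathbf Y_{\Psi d}\,d_R\right)\\
&+\sum_\chi\left[\overline{\ell_L}\,\boldsymbol\lambda_\chi\, i\tau_2\,q_L^c\,\chi+\overline{e_R}\,\boldsymbol\lambda'_\chi\,u_R^c\,\chi+\overline{\Psi_R^c}\,\mathbf Y_\chi^T\nu_R\,\chi^*\right]\\
&+\sum_\eta\left[\overline{\ell_L}\,\mathbf Y_\eta\,\tilde\eta\,\Psi_R+\overline{q_L}\,\eta\,\boldsymbol\lambda_\eta\,\nu_R\right]+\text{H.c.}
\end{aligned}\tag{1}
$$

Here $\tilde\eta=i\tau_2\eta^*$, the $\boldsymbol\lambda$'s are $3\times3$ matrices, $\mathbf Y_{\chi,\eta}$ are flavor columns and $\mathbf Y_{\Psi d}$ is a row. The renormalizable potential is built from bilinears of a scalar with the conjugate of a scalar of the same type, so it has no cubic coupling. Only $\Phi$ and $\sigma$ acquire vacuum expectation values (VEVs), $v/\sqrt2$ and $v_\sigma/\sqrt2$.

Four features of this assignment will be important.

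- **The VLQ couples to both $\sigma$ and $\sigma^*$.** The second coupling is one of the known operators through which a KSVZ quark can decay [14,15]. Here it also generates neutrino masses. Its size is set by $v_\sigma$, so no new mass scale enters the mixing.

- **Neutrinos are Dirac and the proton is stable.** The transformation $e^{2\pi i\mathcal Q}=i^L$ is unbroken, giving a $\mathcal Z_4$ lepton symmetry of the type used in Ref. [16]. Every PQ-invariant operator, of any dimension, thus has $\Delta L=0$ mod 4, which forbids Majorana masses. Assign $B=1/3$ to every color triplet. Fermion parity then equals $(-1)^{3B+L}$ on all fields, so $\Delta B$ is even and no such operator induces proton decay. The $\mathcal Z_3$ of Ref. [8] instead permits $\Delta B=1$, $|\Delta L|=3$.

- **The neutrino mass operator has dimension six.** It is $\overline{\ell_L}\tilde\Phi\nu_R\,\sigma^{*2}$. With a coefficient $1/M_{\rm Pl}^2$ and $\langle\sigma\rangle=10^{11}$ GeV, it contributes only $10^{-5}$ eV. The analogous Planck-suppressed dimension-five operator of Ref. [8] would give about 1 keV.

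- **The PQ symmetry is imposed**, as in Refs. [8,9]. We do not address its quality; see Ref. [17] for that problem in the post-inflationary scenario.

### A. Strong CP problem

Write $\sigma=(v_\sigma+\rho)e^{ia/v_\sigma}/\sqrt2$. In the basis $(d,\Psi)$, the down-type mass matrix is

$$
\boldsymbol{\mathcal M}_d=\begin{pmatrix}v\mathbf Y_d/\sqrt2&0\\ \sigma^*\mathbf Y_{\Psi d}&\sigma Y_\Psi\end{pmatrix},\qquad \det\boldsymbol{\mathcal M}_d\propto\sigma .\tag{2}
$$

The $\sigma^*$ entry drops out of the determinant. The effective QCD angle therefore winds once when the phase of $\sigma$ winds once. The axion relaxes this angle to zero, and

$$
N_{\rm DW}=1,\qquad f_a=v_\sigma,\qquad m_a=5.70(7)\ \mu\text{eV}\left(\frac{10^{12}\ \text{GeV}}{f_a}\right),\tag{3}
$$

where the mass relation is that of Ref. [18].

The same counting applies to Ref. [8]. There, two $\mathrm{SU}(2)_L$ multiplets of dimension $n_\Psi$ obtain mass from $\sigma$. The quark determinant is proportional to $\sigma^{2n_\Psi}$, so $N_{\rm DW}=2n_\Psi$. The anomaly $N=n_\Psi$ quoted in that work is computed with $\mathcal Q_\sigma=1/2$, and the number of vacua is $N/\mathcal Q_\sigma$. The two isosinglets of Ref. [9] likewise give $N_{\rm DW}=2$.

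### B. Radiative Dirac neutrino masses

Take $Y_\Psi>0$. The heavy quark mass and the heavy-light mixing vector are

$$
M=\frac{\bar Yv_\sigma}{\sqrt2},\qquad \boldsymbol\Theta=\frac{\mathbf Y_{\Psi d}^\dagger}{\bar Y},\qquad \bar Y^2=Y_\Psi^2+|\mathbf Y_{\Psi d}|^2 .\tag{4}
$$

We use the basis in which the charged leptons and leptoquarks are diagonal and the light down quarks have masses $\mathbf D_d=\text{diag}(m_d,m_s,m_b)$.

Each leptoquark closes a loop around one of the fermion chains

$$
\chi:\ \ \nu_R\to\Psi_R^c\to\Psi_L^c\to d_R^c\to q_L^c\to\ell_L,\qquad
\eta:\ \ \nu_R\to q_L\to d_R\to\Psi_L\to\Psi_R\to\ell_L .
$$

Appendix A evaluates these loops at first order in $v$ and to all orders in $\boldsymbol\Theta$. The result is

$$
\mathbf M_\nu=\frac{3}{16\pi^2}\left[\sum_\chi F(r_\chi)\,(\boldsymbol\lambda_\chi\mathbf D_d\boldsymbol\Theta^*)\,\mathbf Y_\chi^T+\sum_\eta F(r_\eta)\,\mathbf Y_\eta\,(\boldsymbol\Theta^\dagger\mathbf D_d\boldsymbol\lambda_\eta)\right],\tag{5}
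$$

with $F(r)=\ln r/(r-1)$ and $r_S=m_S^2/M^2$ for a leptoquark $S$.

Every rank-two matrix can be obtained from Eq. (5). To see this, write the desired matrix as $\sum_{k=1}^2\tilde m_k\mathbf u_k\mathbf w_k^T$, with unit vectors $\mathbf u_k,\mathbf w_k$. Set $\mu=|\mathbf D_d\boldsymbol\Theta|$ and $\mathbf n=\mathbf D_d\boldsymbol\Theta/\mu$. According to the type of the $k$-th leptoquark, choose

$$
\boldsymbol\lambda_\chi=\lambda_k\mathbf u_k\mathbf n^T,\quad \mathbf Y_\chi=Y_k\mathbf w_k
\qquad\text{or}\qquad
\mathbf Y_\eta=Y_k\mathbf u_k,\quad \boldsymbol\lambda_\eta=\lambda_k\mathbf n\mathbf w_k^T .\tag{6}
$$

Equation (5) then returns the desired matrix, provided that

$$
\tilde m_k=\frac{3}{16\pi^2}\,\lambda_kY_k\,\mu\,F(r_k).\tag{7}
$$

All three models thus accommodate any lepton mixing matrix and either mass ordering. The lightest neutrino is massless at one loop. In Model I this persists to all loop orders, since only two combinations of $\nu_R$ appear in Eq. (1). A third leptoquark would supply a third mass and leave $N_{\rm DW}$ unchanged.

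For mixing with the bottom quark and $m_S\gg M$, we use $m_b\simeq1.2$ GeV at high scales [19] and find

$$
\tilde m\simeq0.05\ \text{eV}\;\lambda Y|\Theta_b|\left(\frac{M}{10^{11}\ \text{GeV}}\right)^2\left(\frac{10^{16}\ \text{GeV}}{m_S}\right)^2\frac{\ln r_S}{23}.\tag{8}
$$

Here and below, numerical values omit order-one running factors. The atmospheric scale follows from order-one couplings, a VLQ at the axion DM scale and leptoquarks near the unification scale. By comparison, the estimate in Ref. [8] uses a cubic scalar coupling ten orders of magnitude below the PQ scale.

### C. Minimal field content

Consider all models with the following properties.

- **(a)** The SM is extended by right-handed neutrinos, $\sigma$, $n_F$ heavy VLQ multiplets and $n_S$ colored scalar multiplets. The new colored fields are triplets with arbitrary electroweak charges. Interactions are renormalizable, and only $\Phi$ and $\sigma$ have VEVs.
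- **(b)** Lepton number is conserved, with $L(\sigma)=0$ and arbitrary values for the new colored fields.
- **(c)** The PQ symmetry has a color anomaly, leaves $\Phi$ and the SM quarks neutral, and forbids $\overline{\ell_L}\tilde\Phi\nu_R$ for all flavors.
- **(d)** At $v=0$, colored scalars with different PQ charges do not mix.

The Lagrangians of Refs. [8,9] have all four properties. Condition (d) sets aside adaptations of Ref. [12], in which scalar mixing generates the masses and the KSVZ quark can be a spectator.

**Theorem.** *Suppose that the one-loop neutrino mass matrix, at first order in $v$, has rank at least two.*

1. *If (a)–(c) hold, then $n_F+n_S\ge3$.*
2. *If (a)–(d) hold with $n_F=1$, $n_S=2$ and $N_{\rm DW}=1$, then the gauge charges and lepton numbers of the colored fields are those of Model I, II or III.*

The proof is given in Appendix B. By Eq. (6), all three cases occur, so the bound is attained.

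A VLQ multiplet has at least 12 on-shell degrees of freedom and a colored scalar at least 6. The minimum is therefore 24, which requires one isosinglet VLQ and two isosinglet scalars. The proof of part 2 applies to any isosinglet VLQ, so Model I has the only field content in this class that reaches the minimum. The smallest model of Ref. [8] has 42.

### D. Axion dark matter and cosmology

Since $N_{\rm DW}=1$, the string-wall network collapses at the QCD epoch. Published simulations of this scenario reproduce the DM abundance for $f_a$ between about $5\times10^9$ and $3\times10^{11}$ GeV [20], as compiled in Ref. [8]. That range applies directly to our models.

No exotic colored particle is stable. Two massive neutrinos require $\boldsymbol\lambda\neq0$ for both leptoquarks, which then decay into a SM quark and a lepton. They also require $\mu\ne0$, so the heavy quark $\Psi'$ decays with (see Appendix A)

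$$
\Gamma(\Psi'\to q\Phi)=\frac{\mu^2M}{8\pi v^2\,(1-|\boldsymbol\Theta|^2)} .\tag{9}
$$

The two leptoquarks needed for neutrino masses also allow Dirac leptogenesis [21]. Leptoquark realizations of this mechanism, with tree-level neutrino masses, were discussed in Ref. [22].

In Model I, the lighter scalar $\chi_1$ decays either to $\mathsf R=\Psi_R\nu_R$ or to the SM states $\mathsf L=q\ell,\,u_Re_R$. Define

$$
G^{\mathsf L}_{jk}=2\,\text{Tr}\,\boldsymbol\lambda_{\chi_j}^\dagger\boldsymbol\lambda_{\chi_k}+\text{Tr}\,\boldsymbol\lambda_{\chi_j}'^\dagger\boldsymbol\lambda'_{\chi_k},\qquad
G^{\mathsf R}_{jk}=\mathbf Y_{\chi_k}^\dagger\mathbf Y_{\chi_j},\qquad G=G^{\mathsf L}+G^{\mathsf R}.\tag{10}
$$

For $m_{\chi_1}\gg M$, the partial widths are $\Gamma_{\mathsf X}=G^{\mathsf X}_{11}m_{\chi_1}/16\pi$. The CP asymmetry, derived in Appendix C, is

$$
\epsilon\equiv\frac{\Gamma(\chi_1\to\mathsf R)-\Gamma(\chi_1^*\to\bar{\mathsf R})}{\Gamma_{\mathsf L}+\Gamma_{\mathsf R}}
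=\frac{1}{4\pi}\,\frac{m_{\chi_1}^2}{m_{\chi_2}^2-m_{\chi_1}^2}\,\frac{\text{Im}\,(G^{\mathsf L}_{12}G^{\mathsf R}_{21})}{G_{11}} .\tag{11}
$$

Total $B-L$ is conserved, and the neutrino Yukawa coupling is too small to equilibrate $\nu_R$. Once the colored states have decayed, the SM plasma carries a $B-L$ charge equal to the $\nu_R$ excess. Sphalerons convert a fraction $28/79$ of it into baryon number [23].

We start the radiation era at $T_i=m_{\chi_1}/2$, with $\chi_1$ in equilibrium and no asymmetry. For $g_*\simeq120$, the initial yield is $n_{\chi_1}/s=2.9\times10^{-3}$, and

$$
\frac{n_B}{s}=\frac{28}{79}\,(2.9\times10^{-3})\,\epsilon\,\zeta .\tag{12}
$$

The efficiency $\zeta$ can be large when one decay channel is fast and the other is slow, as is known from scalar triplet leptogenesis [24]. For the unflavored Boltzmann equations, Appendix C establishes the bounds

$$
\frac{1}{1+3.6\,\hat\sigma/G_{11}}-24\,\mathcal K\ \le\ \zeta\ \le\ 1+5\,\mathcal K,\qquad \mathcal K\equiv\frac{\Gamma_{\mathsf R}}{H(T=m_{\chi_1})}<\frac1{6\pi}.\tag{13}
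$$

Here $H$ is the Hubble rate and $\hat\sigma$ is an upper bound on $m_{\chi_1}^2\langle\sigma_{\rm ann}v\rangle$. Annihilation into gluons gives $14\pi\alpha_s^2/27\simeq1.2\times10^{-3}$ at threshold. We take $\hat\sigma=5\times10^{-3}$ to allow for other channels.

Table II gives a benchmark with normal ordering, $m_2=8.7$ meV and $m_3=50$ meV. Let $\mathbf U_i$ be the columns of the lepton mixing matrix and $\mathbf e_i$ the $\nu_R$ basis vectors. We choose

$$
\mathbf w_1=\mathbf e_3,\quad \mathbf w_2=\frac{\mathbf e_2+\mathbf e_3}{\sqrt2},\quad
\tilde m_1\mathbf u_1=m_3\mathbf U_3-m_2\mathbf U_2,\quad \tilde m_2\mathbf u_2=\sqrt2\,m_2\mathbf U_2 ,\tag{14}
$$

which gives $\mathbf M_\nu=m_2\mathbf U_2\mathbf e_2^T+m_3\mathbf U_3\mathbf e_3^T$.

| | Mass (GeV) | $Y_k$ | $(\boldsymbol\lambda')_{\tau t}$ | $F(r_k)$ | $\tilde m_k$ (meV) | $\lambda_k$ |
|---|---|---|---|---|---|---|
| $\chi_1$ | $10^{13}$ | $0.002$ | $0.5$ | $1.38\times10^{-5}$ | $50.8$ | $0.114$ |
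| $\chi_2$ | $10^{14}$ | $0.3$ | $0.5\,e^{i\varphi}$ | $1.84\times10^{-7}$ | $12.3$ | $0.0138$ |

*Table II. Model I with $f_a=5\times10^{10}$ GeV, $Y_\Psi=0.2$ and $\mathbf Y_{\Psi d}=(0,0,0.2)$, so that $M=10^{10}$ GeV and $\mu=0.85$ GeV. The other entries of $\boldsymbol\lambda'$ vanish. The last column follows from Eq. (7).*

These inputs give $G_{11}=0.276$, $\mathcal K=5.3\times10^{-3}$ and $\epsilon=3.1\times10^{-7}\sin\varphi$. Equation (13) yields $0.81\le\zeta\le1.03$, and hence

$$
\frac{n_B}{s}=(2.6\text{–}3.3)\times10^{-10}\,\sin\varphi .\tag{15}
$$

The observed value, $8.7\times10^{-11}$ [25], is reached for $\sin\varphi\simeq0.3$. The interval in Eq. (15) does not include flavor, spectator or thermal corrections. The phase can absorb a reduction by up to a factor of three.

At this point $T_i\gg v_\sigma$, so the PQ symmetry does break after inflation. Moreover, Eq. (9) gives $\Gamma\simeq10^4$ GeV, against $H(T=M)\simeq150$ GeV. The VLQ thus decays promptly and does not dilute the asymmetry.

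## III. Axion phenomenology

### A. Axion-to-photon coupling

The theorem fixes the VLQ representation, so all three models have the anomaly ratio $E/N=6(1/3)^2=2/3$. With the chiral correction of Ref. [18],

$$
|g_{a\gamma\gamma}|=\frac{\alpha}{2\pi f_a}\left|\frac23-1.92(4)\right|\simeq2.6\times10^{-14}\ \text{GeV}^{-1}\left(\frac{m_a}{100\ \mu\text{eV}}\right).\tag{16}
$$

The seven possibilities of Ref. [8] are replaced by a single line, which coincides with that of the DFSZ-II axion. The post-inflationary DM range corresponds to $20\ \mu\text{eV}\lesssim m_a\lesssim1$ meV.

### B. Flavor-violating axion couplings

The axion is removed from Eq. (1) by rephasing each field with $\exp[i(\mathcal Q-L/4)a/f_a]$. The kinetic term of $\Psi_R$ then produces $(2\partial_\mu a/f_a)\overline{\Psi_R}\gamma^\mu\Psi_R$. Projecting onto the light quarks with Eq. (A1) gives

$$
\mathcal L_a=\frac{\partial_\mu a}{2f_a}\,\bar d_i\,C_{ij}\,\gamma^\mu(1+\gamma_5)\,d_j,\qquad \mathbf C=2\,\boldsymbol\Theta\boldsymbol\Theta^\dagger .\tag{17}
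$$

Mixing-induced couplings of this kind were studied in Ref. [15]. Since $\mathbf C$ has rank one, $|C_{ij}|^2=C_{ii}C_{jj}$. The $K^+\to\pi^+a$ bound $2f_a/|C_{sd}|>6.8\times10^{11}$ GeV [26] becomes $|\Theta_d\Theta_s|<0.15\,(f_a/10^{11}\ \text{GeV})$, which our benchmark satisfies.

In Ref. [8], these couplings can be switched off while neutrinos stay massive. Here this is impossible, because

$$
\mu^2=\tfrac12\left(m_d^2C_{dd}+m_s^2C_{ss}+m_b^2C_{bb}\right)\le\tfrac12\,m_b^2\,\text{Tr}\,\mathbf C .\tag{18}
$$

Removing either leptoquark from Eq. (5) leaves a matrix of rank one. The smaller nonzero neutrino mass, which is at least 8.6 meV, is therefore bounded by the norm of each contribution separately. For either leptoquark $S$, this gives

$$
2>\text{Tr}\,\mathbf C\ \gtrsim\ 2\left[\frac{3.8\times10^{-10}}{\|\boldsymbol\lambda_S\|\,|\mathbf Y_S|\,F(r_S)}\right]^2 .\tag{19}
$$

For $\|\boldsymbol\lambda_S\||\mathbf Y_S|\le1$, both leptoquarks must be lighter than about $3\times10^5M$. Near that limit, neutrino data force order-one axion couplings to down-type quarks.

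## IV. Concluding remarks

We have shown that a single KSVZ quark and two scalar leptoquarks generate realistic Dirac neutrino masses. This removes the domain wall problem of the existing color-mediated Dirac models, with one colored multiplet fewer. Under assumptions (a)–(c), no smaller number of multiplets works at one loop. Adding (d) leaves exactly three minimal one-VLQ field contents with $N_{\rm DW}=1$, and they share one axion-to-photon coupling.

In the smallest model, the new colored fields are one fermion and two scalars, all with the gauge charges of $d_R$. The model accounts for neutrino masses, strong CP conservation, post-inflationary axion DM and the baryon asymmetry at a common parameter point.

We have not explained the quality of the PQ symmetry or the hierarchy among the scalar masses. The classification also leaves open the three-multiplet models with two VLQs and one scalar, which have more degrees of freedom than Model I.

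## Appendix A: Heavy-light quark mixing and the neutrino loop

At $v=0$, $\Psi_L$ pairs with $\Psi_R'=c\,\Psi_R+\boldsymbol\Theta^\dagger d_R$, where $c=Y_\Psi/\bar Y=(1-|\boldsymbol\Theta|^2)^{1/2}$. The exact unitary rotation is

$$
d_R=(1-\boldsymbol\Theta\boldsymbol\Theta^\dagger)^{1/2}d_R'+\boldsymbol\Theta\,\Psi_R',\qquad
\Psi_R=-\boldsymbol\Theta^\dagger d_R'+c\,\Psi_R' .\tag{A1}
$$

The light quark mass matrix is $(v/\sqrt2)\mathbf Y_d(1-\boldsymbol\Theta\boldsymbol\Theta^\dagger)^{1/2}$. We bring it to $\mathbf D_d$ by rotating $q_L$, and by rotating $d_R$ and $d_R'$ together. Acting on $\boldsymbol\Theta$ gives

$$
\mathbf D_d\boldsymbol\Theta=\frac{v}{\sqrt2}\,c\,\mathbf Y_d\boldsymbol\Theta .\tag{A2}
$$

The heavy state couples to $\overline{q_L}\Phi$ through $\mathbf Y_d\boldsymbol\Theta$. Its width $|\mathbf Y_d\boldsymbol\Theta|^2M/16\pi$ is then Eq. (9).

From Eq. (A1), the mixed propagator is

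$$
\langle\Psi_R\,\overline{d_R}\rangle=c\,\boldsymbol\Theta^\dagger\,iP_R\,\gamma^\mu k_\mu\left[\frac1{k^2-M^2}-\frac1{k^2}\right].\tag{A3}
$$

The cancellation between the heavy and light states at large $k$ makes the loop finite. The $\eta$ diagram also contains a massless $q_L$ propagator, a scalar propagator, three vertices and a color factor of 3. For $-\mathcal L=\overline{\ell_L}\tilde\Phi\mathbf Y_\nu\nu_R$, at zero external momentum,

$$
-i\mathbf Y_\nu=3\,\mathbf Y_\eta\,(c\,\boldsymbol\Theta^\dagger\mathbf Y_d^\dagger\boldsymbol\lambda_\eta)\int\frac{d^4k}{(2\pi)^4}\frac{M^2}{k^2(k^2-M^2)(k^2-m_\eta^2)} .\tag{A4}
$$

After Wick rotation, the integral equals

$$
\frac{-i}{16\pi^2}\int_0^\infty\frac{M^2\,dx}{(x+M^2)(x+m_\eta^2)}=\frac{-i}{16\pi^2}\,F(r_\eta).\tag{A5}
$$

The $\chi$ diagram uses the same Higgs vertex in the form $\overline{q_L^c}\,\Phi^*\mathbf Y_d^*d_R^c$. It gives the same integral with $m_\eta\to m_\chi$, and the flavor factor $(c\,\boldsymbol\lambda_\chi\mathbf Y_d^*\boldsymbol\Theta^*)\mathbf Y_\chi^T$. Multiplying by $v/\sqrt2$ and using Eq. (A2) yields Eq. (5).

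## Appendix B: Proof of the theorem

We work with the mass eigenstates at $v=0$, $v_\sigma\neq0$. By (b) and (c), every interaction of $\nu_R$ involves a colored fermion and a colored scalar, so $n_S\ge1$. The anomaly requires $n_F\ge1$. It is thus enough to study $n_F=1$. We denote the heavy mass eigenstate by $\Psi'$.

Follow the fermion line from $\nu_R$ to $\ell_L$. Its first and last vertices have the form $\overline{f_L}S\nu_R$ and $\overline{\ell_L}S'^*f_R'$. Here $f,f'$ are quark multiplets or their conjugates, and $S,S'$ are colored scalars or their conjugates. In particular, $S$ has the gauge charges of $f$, and

$$
L(S)=L(f)-1.\tag{B1}
$$

Reducible diagrams would need the forbidden tree-level coupling. This leaves the two standard one-loop topologies [27].

- **Type A: the Higgs attaches to the scalar line.** The isospins of $S$ and $S'$ differ by $1/2$. The single fermion propagator needs a chirality flip, so $f=f'$ is $\Psi'$ or its conjugate. Each such diagram is a product of two flavor vectors and has rank at most one.
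- **Type B: the Higgs attaches to the fermion line.** Here $S=S'$, while $f$ and $f'$ have equal $L$ and isospins differing by $1/2$. Their hypercharges obey $y_{f'}=y_f-1/2$.

**Step 1: the type B diagrams of one scalar with definite PQ charge sum to a matrix of rank at most one.**

Since $f$ and $f'$ have different isospin, at least one of them is a massless SM quark. Hence $L(f)=L(f')=0$ and $L(S)=-1$, so a scalar and its conjugate cannot both play the role of $S$. Terms with two mass insertions vanish, and chirality forbids terms with one.

For fixed representations of $f$ and $f'$, the contribution is proportional to

$$
\sum_{f,f'}\mathbf a_{f'}\,h_{f'f}\,\mathbf b_f^T\;J(m_f,m_{f'}),\tag{B2}
$$

where $\mathbf a$, $h$ and $\mathbf b$ are the couplings at the $\ell_L$, Higgs and $\nu_R$ vertices, and $J$ is the regulated loop integral.

The unweighted sum $\sum\mathbf a\,h\,\mathbf b^T$ is independent of the quark basis. In the basis of definite PQ charges, a nonzero term would imply that the corresponding $\overline{\ell_L}\tilde\Phi\nu_R$ is PQ invariant. The sum therefore vanishes by (c).

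We may consequently replace $J$ by $J-J(0,0)$, which leaves only terms containing the heavy quark. If $\Psi'$ has the isospin of $S$, it can occur only as $f$, and all terms share $\mathbf b_f$. Otherwise it can occur only as $f'$, and all terms share $\mathbf a_{f'}$. Color determines whether $\Psi'$ or its conjugate appears. In both cases the rank is at most one.

**Step 2: proof of part 1.**

For $n_S=1$, type A is absent and the single scalar has definite PQ charge. Step 1 then gives rank at most one. Hence $n_F+n_S\ge3$.

**Step 3: type B diagrams for $N_{\rm DW}=1$.**

With $\mathcal Q_\sigma=1$, the mass determinant for each of the $n_\Psi$ electric charges in $\Psi$ carries PQ charge $\mathcal Q(\Psi_L)-\mathcal Q(\Psi_R)$. This is an integer, because the determinant is a nonzero polynomial in $\sigma$ and $\sigma^*$. Thus $n_\Psi$ divides $N_{\rm DW}$, and $\Psi$ is an isosinglet.

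By (d), Step 1 applies to each scalar. Any surviving type B term contains $\Psi'$ together with the SM quark doublet. Chirality leaves two possibilities:

- $f=q_L$, with heavy $f'\sim(\mathbf 3,\mathbf 1,-1/3)$ and $S=\eta$;
- $f'=q_L^c$, with heavy $f\sim(\bar{\mathbf 3},\mathbf 1,1/3)$ and $S=\chi^*$.

Both require $\Psi\sim(\mathbf 3,\mathbf 1,-1/3)$ with $L=0$, and give the scalars the lepton numbers of Table I.

**Step 4: a type A diagram implies rank at most one.**

If such a diagram exists, the two scalars are an isosinglet $S$ and an isodoublet $S'$ with equal color and lepton number. The diagram with the conjugate fermion would require $-L(S)=-L(f)-1$, contradicting Eq. (B1). There is thus only one type A diagram, and rank two would need a type B contribution as well.

By Step 3, this forces $\Psi\sim(\mathbf 3,\mathbf 1,-1/3)$ with $L=0$, so $L(S)=L(S')=-1$. There are two cases.

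- If $f=\Psi'$, then $S'=\eta$, while $S\sim(\mathbf 3,\mathbf 1,-1/3)$ has no type B diagram. The type B term of $\eta$ has the same $\ell_L$ vertex as the type A diagram.
- If $f=\Psi'^c$, then $S=\chi^*$, while $S'\sim(\bar{\mathbf 3},\mathbf 2,5/6)$ has no type B diagram. The type B term of $\chi$ has the same $\nu_R$ vertex as the type A diagram.

In each case, the shared flavor vector limits the total rank to one. The first case is the scalar content of Ref. [8] for a down-type VLQ.

Rank two therefore requires that type A be absent and that both scalars contribute through type B. By Step 3, each scalar is then $\chi$ or $\eta$, which proves part 2. ∎

## Appendix C: CP asymmetry and efficiency

In Model I, no $t$-channel exchange connects $\mathsf L$ to $\mathsf R$, so only the scalar self-energy contributes to $\epsilon$. Let $g_{kf}$ be the coupling of $\chi_k$ to a final state $f$, so that $G_{jk}=\sum_fg_{jf}^*g_{kf}$. The absorptive part of the self-energy changes the decay coupling to

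$$
g_{1f}+i\beta\,g_{2f}\,G_{21},\qquad \beta=\frac{m_{\chi_1}^2}{16\pi(m_{\chi_2}^2-m_{\chi_1}^2)} .\tag{C1}
$$

Squaring and summing over $f\in\mathsf R$ gives $G_{11}^{\mathsf R}+2\beta\,\text{Im}(G^{\mathsf L}_{12}G^{\mathsf R}_{21})$. The second term changes sign for antiparticles, which yields Eq. (11). This has the same form as the asymmetry of Ref. [22], where $\epsilon$ is normalized to half of ours.

**Boltzmann equations.** We use Maxwell-Boltzmann statistics, kinetic equilibrium and one effective flavor per channel, without spectator processes. We keep decays, inverse decays, annihilations and the subtraction of on-shell intermediate states [28]. Off-shell washout is negligible for Table II. For example, $\chi_2$ exchange has the rate $0.15\,G_{22}^{\mathsf L}G_{22}^{\mathsf R}T^5/m_{\chi_2}^4\simeq3\times10^{-3}H$ at $T_i$.

Let $z=m_{\chi_1}/T$, $\Gamma=\Gamma_{\mathsf L}+\Gamma_{\mathsf R}$ and $b_{\mathsf X}=\Gamma_{\mathsf X}/\Gamma$. Let $\Sigma$ be the summed yield of $\chi_1$ and $\chi_1^*$, and $\delta=\Sigma-\Sigma_{\rm eq}$. Here $\Sigma_{\rm eq}=\Sigma_0z^2K_2(z)/2$, with $K_n$ the modified Bessel functions, and the initial value is $\Sigma_i=0.5075\,\Sigma_0$. We allow any $\nu_R$ abundance $\xi(t)\in[0,1]$ relative to equilibrium. The asymmetries $\Delta_{\mathsf R},\Delta_\chi,\Delta_{\mathsf L}$ sum to zero, and

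$$
\begin{aligned}
\dot\Sigma&=-(\gamma_D+\gamma_A)\,\delta-b_{\mathsf R}(1-\xi)\gamma_D\Sigma_{\rm eq},\\
\dot\Delta_{\mathsf R}&=\tfrac{\epsilon}{2}\gamma_D\,\delta+b_{\mathsf R}\gamma_D\Delta_\chi-W_{\mathsf R}\Delta_{\mathsf R},\\
\dot\Delta_\chi&=\tfrac{\epsilon}{2}(1-\xi)\gamma_D\Sigma_{\rm eq}-\gamma_D\Delta_\chi+W_{\mathsf R}\Delta_{\mathsf R}+W_{\mathsf L}\Delta_{\mathsf L},
\end{aligned}\tag{C2}
$$

where $\gamma_D=\Gamma K_1/K_2$ and $\gamma_A=s\langle\sigma_{\rm ann}v\rangle(\Sigma+\Sigma_{\rm eq})/2$.

The sources follow from CPT and unitarity. Both the total destruction of $\mathsf R$ and its total production from a thermal bath are CP symmetric, so only $\delta$ sources $\Delta_{\mathsf R}$. The source of $\Delta_\chi$ is the imbalance between inverse decays from $\mathsf L$ and from $\mathsf R$. For $\xi=1$ these sources agree with Ref. [22]. For $\xi<1$ they differ, because we retain the CP-odd part of the subtracted scatterings.

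The $\chi_1$, quark and lepton multiplicities are 3, at least 3 and at least 1. Detailed balance then gives

$$
0\le W_{\mathsf X}\le\Gamma_{\mathsf X}\,\frac{3z^2K_1}{2}\left(1+\frac13\right)=2\Gamma_{\mathsf X}z^2K_1 .
$$

Using $dt=z\,dz/H(T=m_{\chi_1})$ and $\int_0^\infty z^3K_1\,dz=3\pi/2$, we obtain

$$
\int W_{\mathsf R}\,dt\le3\pi\mathcal K,\qquad b_{\mathsf R}\!\int W_{\mathsf L}\,dt\le3\pi\mathcal K,\qquad
I\equiv b_{\mathsf R}\!\int\gamma_D\Sigma_{\rm eq}\,dt\le4.7\,\mathcal K\,\Sigma_i .\tag{C3}
$$

**Survival of the asymmetry.** Without sources, the asymmetry equations describe a Markov chain $\mathsf R\leftrightarrow\chi\leftrightarrow\mathsf L$. Let $p_X(t)$ be the probability of ending in $\mathsf R$ when starting from $X$ at time $t$. Since $\Delta_{\mathsf R}(\infty)=\epsilon\,\zeta\,\Sigma_i/2$, linearity gives

$$
\zeta\,\Sigma_i=\int\gamma_D\left[\delta\,(p_{\mathsf R}-p_{\mathsf L})+(1-\xi)\,\Sigma_{\rm eq}\,(p_\chi-p_{\mathsf L})\right]dt .\tag{C4}
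$$

The probability of never leaving $\mathsf R$ is at least $1-3\pi\mathcal K$. Each departure from $\mathsf L$ continues to $\mathsf R$ with probability $b_{\mathsf R}$, so $p_{\mathsf L}\le3\pi\mathcal K$. The difference $w=p_\chi-p_{\mathsf L}$ obeys the backward equation

$$
-\dot w=b_{\mathsf R}\gamma_D(p_{\mathsf R}-p_{\mathsf L})-(\gamma_D+W_{\mathsf L})\,w .
$$

For $6\pi\mathcal K<1$, it follows that

$$
1-6\pi\mathcal K\le p_{\mathsf R}-p_{\mathsf L}\le1,\qquad 0\le p_\chi-p_{\mathsf L}\le b_{\mathsf R}.\tag{C5}
$$

The second term in Eq. (C4) therefore lies between $0$ and $I$.

**Decays versus annihilations.** Regard $\gamma_A$ as a given function along the solution. Write $\delta=\delta_1-\delta_2$, with both parts initially zero and

$$
\dot\delta_1=-(\gamma_D+\gamma_A)\delta_1-\dot\Sigma_{\rm eq},\qquad
\dot\delta_2=-(\gamma_D+\gamma_A)\delta_2+b_{\mathsf R}(1-\xi)\gamma_D\Sigma_{\rm eq}.\tag{C6}
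$$

Both parts are nonnegative. Integration gives $\int(\gamma_D+\gamma_A)\delta_1\,dt=\Sigma_i$ and $\int\gamma_D\delta_2\,dt\le I$.

For $z\ge2$ we have $\gamma_D\ge0.55\,\Gamma$. Also $\Sigma\le\Sigma_i$, since $\Sigma$ decreases whenever it exceeds $\Sigma_{\rm eq}$. This gives $\gamma_A\le0.039\,\hat\sigma\,m_{\chi_1}$, so $\gamma_A/\gamma_D\le3.6\,\hat\sigma/G_{11}$ and

$$
\frac{\Sigma_i}{1+3.6\,\hat\sigma/G_{11}}\le\int\gamma_D\,\delta_1\,dt\le\Sigma_i .\tag{C7}
$$

Inserting Eqs. (C3), (C5) and (C7) into Eq. (C4), and using $6\pi+4.7<24$, proves Eq. (13).
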